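# Vortex nucleation as a pair of quantum phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first vortex enters a weakly stirred Bose gas through a state that no single order parameter describes. Studies of small samples have suggested a maximally entangled state or a twin state, protected by a gap independent of the atom number $N$. Here we determine this state in the lowest Landau level, for large $N$ and any sufficiently small anisotropy $A$, without truncating the orbitals. Nucleation consists of two continuous quantum phase transitions, the first of which is displaced in frequency as $A^{3/4}$. At both, the gap closes as $N^{-1/3}$. Between them, the ground state converges in norm to a superposition of two squeezed condensates that are mirror images of each other. At the critical frequency its entanglement entropy is $\frac12\ln N$ to leading order, and its Fisher information reaches the Heisenberg limit. The critical frequency, number fluctuations and gap are obtained in closed form to leading order in $A$.

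A condensate at rest is even under inversion through the trap centre, and a condensate with one centred vortex is odd. If the stirring potential respects this inversion, a slow sweep of the rotation frequency cannot turn one into the other through symmetric condensates. The problem is sharpest in the lowest Landau level (LLL). In an isotropic trap a whole family of many-body states is then degenerate at the nucleation frequency [1,2], and a weak anisotropy decides which superposition is realized.

Dagnino, Barberán, Lewenstein and Dalibard [3] diagonalized this problem for $N\le20$. They found a critical frequency at which an even and an odd orbital are equally populated. There the ground state was close to the maximally entangled state

$$|E\rangle\propto|N,0\rangle+|N-2,2\rangle+\dots+|0,N\rangle,\tag{1}$$

and the gap was roughly independent of $N$ (see also ref. 4). Parke *et al.* [5] had projected onto the degenerate family for up to 400 atoms. They interpreted its doublets as tunnelling between mirror-image vortex configurations, a picture that is confirmed below. Eriksson *et al.* [6] combined a semiclassical two-mode model with diagonalization for $N\le50$. They argued that in a harmonic trap the large-$N$ state is instead like the twin state $|N/2,N/2\rangle$. Continuous vortex entry has been found variationally [7], and the metrological value of the critical state has been studied numerically [8].

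Here we solve the large-$N$ problem at fixed small anisotropy, with all LLL orbitals retained. Our main result is the limiting form of the many-body ground state. It is asymptotically orthogonal to both the state (1) and the twin state. We also locate the two frequencies at which parity is broken and restored, and prove that the gap closes there. The passage from mean-field to many-body statements follows the methods of refs 9–11. We extend them to the transition points, where Bogoliubov theory has a zero mode.

**Model.** We use oscillator units. An LLL orbital is $f(z)e^{-|z|^2/2}/\sqrt\pi$, with $f$ entire and $z=x+iy$. An orthonormal basis is $\varphi_m=z^m/\sqrt{m!}$. We write $b=\partial_z$, $b^\dagger=z$, $\ell=b^\dagger b$, and $P=(-1)^\ell$ for parity. With a stirring potential $2A(x^2-y^2)$ and a contact interaction of strength $g$, the Hamiltonian in the rotating frame is

$$H=\sum_j\left[(1-\Omega)\ell_j+A(b_j^2+b_j^{\dagger2})\right]+\frac g{2\pi}\sum_{i<j}\Pi_{ij},\tag{2}$$

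where $\Pi_{ij}$ projects a pair onto zero relative angular momentum. We keep $G=gN/8\pi$ fixed and set

$$\Omega_1=1-G,\qquad \delta=(\Omega_1-\Omega)/G,\qquad \epsilon=A/G .$$

The total parity $\hat P$ is conserved. As in ref. 3, we take $N$ even and work in the even sector. We call its ground state $\Psi_0$ and its gap $\Delta$. The limit $N\to\infty$ is always taken first, at fixed $A>0$.

**Degenerate condensates at $\Omega_1$.** For large $N$, the energy per atom of $f^{\otimes N}$ is $G(\mathcal E+2)$, with

$$\mathcal E=\mathcal W+\delta\langle\ell\rangle+2\epsilon\,\mathrm{Re}\langle b^2\rangle,\qquad \mathcal W=\langle\ell\rangle+2\langle\Pi\rangle-2 .$$

The relative angular momentum $\ell_{12}$ of a pair is even, and $\langle\ell_{12}\rangle=\langle\ell\rangle-|\langle b\rangle|^2$. Hence

$$\mathcal W=|\langle b\rangle|^2+\|B(f\otimes f)\|^2,\qquad B^2=\max(\ell_{12}-2,0).\tag{3}$$

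This positivity and the zeros of $\mathcal W$ are known [12,13]. The zeros form a surface $\mathcal M$ of displaced vortices,

$$\psi_\alpha=D(-\bar\alpha\sqrt s)\,(\alpha\varphi_0+\sqrt s\,\varphi_1),\qquad s=1-|\alpha|^2,$$

where $D(d)=e^{db^\dagger-\bar db}$ and $|\alpha|\le1$. The vortex lies at a distance $(1+s)\sqrt{(1-s)/s}$ from the centre. On $\mathcal M$ one has $\langle\ell\rangle=s^2$ and $\langle b^2\rangle=-s\bar\alpha^2$, so $\mathcal E$ equals

$$e_0=\delta s^2-2\epsilon s\,\mathrm{Re}\,\alpha^2.\tag{4}$$

For $\delta\le-\epsilon$ the minimum of $e_0$ is the centred vortex $\alpha=0$. Otherwise there are two minima $\alpha=\pm\sqrt{1-s}$, with

$$\Omega=\Omega_1+A\,(2-1/s).\tag{5}$$

**Breaking and restoration of parity.** Equation (5) would leave parity broken at all low frequencies. It fails near $s=0$, where $\mathcal M$ has a cusp and both the quadrupole and the octupole modes are soft. Our first result is the complete set of minimizers (see the Methods section).

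There are constants $\epsilon_0,\delta_0>0$ such that, for $0<\epsilon<\epsilon_0$, the range $|\delta|\le\delta_0$ contains two transition frequencies

$$\Omega_-=\Omega_1-\left(\tfrac{12}{17}GA^3\right)^{1/4}+O(A),\qquad \Omega_+=\Omega_1+A+O(A^2/G).\tag{6}$$

Up to a phase, $\mathcal E$ has one even minimizer for $\Omega\le\Omega_-$ and one odd minimizer for $\Omega\ge\Omega_+$. In between it has exactly two, $\psi$ and $P\psi$. The minimizers vary continuously with $\Omega$. Their Hessian is positive definite except at $\Omega_\pm$, where it has one null direction, with a positive quartic coefficient. For fixed $0<s<1$ in (5), $\psi=\psi_\alpha+O(\epsilon)$.

The exponent $3/4$ has a simple origin. The anisotropy induces a quadrupole amplitude of order $\epsilon/\delta$. This lowers the octupole stiffness from $3\delta$ to $3\delta-\frac{36}{17}(\epsilon/\delta)^3$, which vanishes at $\Omega_-$. The mechanism is absent from the three-orbital mean-field model of ref. 3, which gives a first-order transition. The value of $\Omega_+$ agrees with the shift seen numerically in ref. 5.

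**The ground state at $\Omega_c$.** Let $\Omega_-<\Omega<\Omega_+$. Denote by $\Phi$ the Bogoliubov ground state around $\psi$, and by $\Phi_k$ its component with $k$ atoms outside the condensate. Our second result is that, with a suitable phase,

$$\left\|\Psi_0-\frac{\Psi_\psi+\hat P\Psi_\psi}{\sqrt2}\right\|\to0,\qquad \Psi_\psi=\sum_{k\le N}\frac{a^\dagger(\psi)^{N-k}}{\sqrt{(N-k)!}}\,\Phi_k.\tag{7}$$

The convergence is uniform on compact subintervals. The single-particle density matrix has two eigenvalues $N(1\pm q)/2+o(\sqrt N)$, where $q=\langle\psi,P\psi\rangle$. All its other eigenvalues add up to $O(1)$. In the parametrization (5),

$$q=e^{-2s(1-s)}(1+2s-4s^3)+O(\epsilon).\tag{8}$$

The two populations therefore cross at a frequency that tends to

$$\Omega_c=\Omega_1+(2-1/s_c)A+O(A^2/G)\simeq\Omega_1+0.870\,A,\tag{9}$$

where $s_c\simeq0.8846$ is the real root of $4s^3=2s+1$. As $A\to0$, the two branches of (7) have their vortex at $x\simeq\pm0.68$. At the crossing, the following statements hold as $N\to\infty$.

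1. Let $\hat n_e$ be the number of atoms in even orbitals. The distribution of $(\hat n_e-N/2)/\sqrt N$ tends to a centred Gaussian. Its variance $\mathcal V$ tends to $2.09$ as $A\to0$.
2. The overlap with $|E\rangle$ is $O(N^{-1/4})$. The overlaps with $|N/2,N/2\rangle$ and with $|N,0\rangle+|0,N\rangle$ also vanish. This holds for every choice of the even and odd orbitals.
3. The entanglement entropy between even and odd orbitals is $[\frac12+o(1)]\ln N$, half that of the state (1).
4. The Fisher information for a relative phase between $\psi$ and $P\psi$ is $N^2[1-o(1)]$, which is the Heisenberg limit.
5. The fidelity with $[\psi^{\otimes N}+(P\psi)^{\otimes N}]/\sqrt2$ has a non-zero limit $F$, which tends to $0.50$ as $A\to0$.

The large value of $\mathcal V$ suggests why small samples behave differently. The variance $2.09N$ falls below that of the state (1), $N(N+4)/12$, only for $N\gtrsim21$. This is consistent with the flat distributions of ref. 3 and the peaked ones of ref. 6 at $N=30$ and $50$.

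**The gap along the sweep.** Our third result concerns $\Delta$. Between the transitions it tends to the lowest Bogoliubov frequency. In the parametrization (5),

$$\lim_{N\to\infty}\Delta=2A\,\frac{\sqrt{1-s}}{s}+O(A^2/G),\tag{10}$$

which is $0.768\,A$ at $\Omega_c$. The critical state is thus protected by a finite gap. At the two transitions, however,

$$\lim_{N\to\infty}N^{1/3}\Delta(\Omega_\pm)=C_\pm\in(0,\infty),\qquad C_+=\frac{\lambda_2-\lambda_0}{16^{1/3}}\,A\,[1+O(\epsilon)]\simeq2.54\,A.\tag{11}$$

Here $\lambda_k$ are the eigenvalues of $-d^2/dx^2+x^4$, with $\lambda_0\simeq1.060$ and $\lambda_2\simeq7.456$ [14]. This exponent and its origin in a quartic oscillator are familiar from collective spin models [15,16]. A sweep from rest must cross $\Omega_-$ to reach $\Omega_c$, so its minimal gap does not stay constant as $N$ grows.

The second-quantized anisotropy written in ref. 3 has half the coefficient used in (2). With that convention and the parameters of ref. 3, equation (9) gives $\Omega_c\simeq0.774$, against the reported $0.775$–$0.776$. Equation (11) gives $0.59A$ for $N=10$ and $0.47A$ for $N=20$, against a reported gap of about $0.5A$.

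**Summary.** The two-mode character of the nucleation state survives at large $N$, but its maximal entanglement and the constant gap along the sweep do not. The state is the superposition (7), and it occupies a window bounded by two quantum critical points. These results concern the stationary states of the Hamiltonian (2). We have not made $\epsilon_0$, $\delta_0$ or the rate of convergence in (7) explicit. Higher Landau levels, which can matter in experiments [8], are not included.

## Methods

**Zeros of $\mathcal W$.** We work with normalized orbitals modulo a phase, in the norm $\|f\|_1^2=\langle f,(\ell+1)f\rangle$. In this norm $\mathcal E$ is real analytic. Since $\Pi$ is bounded and $\ell$ has compact resolvent, three facts follow for small $\delta$ and $\epsilon$:

- Minimizers exist.
- A sequence with $\mathcal W\to0$ has a subsequence converging to a zero of $\mathcal W$.
- A non-negative Hessian is coercive transversally to its kernel.

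Put $z_{1,2}=(Z\pm\zeta)/\sqrt2$. A symmetric function is annihilated by $B$ exactly when it has degree at most two in $\zeta$. Two zeros of $f$, counted with multiplicity, would give $f(z_1)f(z_2)$ four zeros in $\zeta$. So a zero of $\mathcal W$ is a polynomial of degree at most one times $e^{\phi(z)}$. Then $\phi(z_1)+\phi(z_2)$ is independent of $\zeta$, and $\phi$ is linear. The condition $\langle b\rangle=0$ now gives $\mathcal M$.

Take $s>0$ and undo the translation, which commutes with $B$. The orbital becomes $u=\alpha\varphi_0+\sqrt s\varphi_1=\sqrt s(z-z_0)$. For $h\perp u$, the quadratic part of $\mathcal W$ is

$$|\langle u,bh\rangle+\langle h,bu\rangle|^2+\|B(u\otimes h+h\otimes u)\|^2.\tag{12}$$

Expand $h$ in powers of $z-z_0$ and put $w_j=z_j-z_0$. The $m$th power contributes the homogeneous polynomial $w_1w_2(w_1^{m-1}+w_2^{m-1})$. For $m\ge3$ this has degree at least four in $\zeta$. A null vector of (12) is therefore a quadratic polynomial. This leaves four real dimensions, and the first term of (12) removes two. The kernel is thus exactly the tangent plane of $\mathcal M$.

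**The transition at $\Omega_+$.** We use the following fact twice. Suppose that, after eliminating the non-degenerate variables, an even analytic energy reads $\tau x^2+\nu x^4+\dots$, with $\nu>0$ and $\tau$ crossing zero at a non-zero rate. It is then locally strictly convex in $x^2$. It has one minimum for $\tau\ge0$, and two non-degenerate minima for $\tau<0$. This pitchfork persists under small even perturbations.

Let $\sigma_0$ be the small constant fixed in the next subsection, and consider $\delta\le\epsilon/\sigma_0$. A minimizer has $\mathcal E\le\min e_0$, while $\mathcal W\ge0$. As $|\delta|+\epsilon\to0$, it therefore approaches a point of $\mathcal M$ that minimizes the limit of $e_0/(|\delta|+\epsilon)$. Such points have $s\ge\sigma_0/(1+2\sigma_0)$.

By (12), the implicit function theorem eliminates the directions normal to $\mathcal M$ there. The reduced energy is analytic and even in $\alpha$. It equals $e_0+O(\delta^2+\epsilon^2)$, also after differentiation in $\alpha$.

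The minima of $e_0$ are non-degenerate unless $\delta=-\epsilon$. With $\alpha=\alpha_1+i\alpha_2$,

$$e_0=\delta-2(\delta+\epsilon)\alpha_1^2+2(\epsilon-\delta)\alpha_2^2+(\delta+2\epsilon)\alpha_1^4+\dots,\tag{13}$$

where the omitted terms are quartic and contain $\alpha_2^2$. This is a pitchfork at $\delta=-\epsilon$. It gives $\Omega_+$ and the stated minimizers throughout this range.

**The transition at $\Omega_-$.** Now let $0<\sigma=\epsilon/\delta\le\sigma_0$. A minimizer has $\mathcal E\le\mathcal E(\varphi_0)=0$. Since $|\langle b^2\rangle|^2\le\langle\ell\rangle(\langle\ell\rangle+1)$, it has $\langle\ell\rangle=O(\sigma^2)$. We may thus write $f\propto\varphi_0+\sum_{m\ge1}c_m\varphi_m$, with amplitudes $O(\sigma)$.

The quadratic part of $\mathcal W$ is $\sum(m-4+2^{3-m})|c_m|^2$. Its coefficients vanish for $m=2,3$ and are positive otherwise. Eliminating the other amplitudes gives an analytic function, even in $c_3$:

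$$e=w(c_2,c_3)+\delta(2|c_2|^2+3|c_3|^2)+2\sqrt2\,\epsilon\,\mathrm{Re}\,c_2+\delta R_3+\epsilon R_2.\tag{14}$$

Here $w\ge0$ is the reduced energy at $\delta=\epsilon=0$, and $R_k$ vanishes to order $k$ in $(c_2,c_3)$. This form holds because the gradient at $\varphi_0$ points along $\varphi_2$, and the Hessian at $\epsilon=0$ is diagonal.

Give $c_2$ and $c_3$ the weights 2 and 3. By rotation invariance, each term of $w$ is a monomial of some weight $n$ times the conjugate of a monomial of the same weight. For $n\le5$ the only terms are $|c_2|^2$, $|c_3|^2$, $|c_2|^4$ and $|c_2c_3|^2$.

Near $\varphi_0$, the surface $\mathcal M$ is given by $c_2=-t^2/\sqrt2$ and $c_3=\sqrt{2/3}\,t^3$, with $t$ complex, up to factors $1+O(|t|^2)$. Since $w$ vanishes on $\mathcal M$, the four coefficients vanish in turn. The terms with $n=6$ are then a non-negative Hermitian form in $(c_2^3,c_3^2)$ that vanishes on the leading-order curve. Hence

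$$w=\Lambda\left|c_3^2+\tfrac{4\sqrt2}3c_2^3\right|^2+(\text{terms with }n\ge7).\tag{15}$$

To find $\Lambda$, set $c_2=0$. Threefold symmetry leaves $f\propto1+\gamma_3z^3+\gamma_6z^6+\dots$, with $\gamma_3=c_3/\sqrt6$. In (3), the components $Z^2\zeta^4$ and $\zeta^6$ give

$$\tfrac{27}2|\gamma_3^2+10\gamma_6|^2+45|\gamma_3^2-2\gamma_6|^2 .$$

The minimum over $\gamma_6$ is $\frac{972}{17}|\gamma_3|^4$, so $\Lambda=27/17$. This is the known octupole repulsion [17]. The role of the two soft modes in an isotropic trap was analysed in ref. 18.

Compare a minimizer of (14) with a point of $\mathcal M$ at which $c_2=-\sigma/\sqrt2$. Completing the square gives

$$w+\delta|c_2+\sigma/\sqrt2|^2+\delta|c_3|^2=O(\delta\sigma^3).\tag{16}$$

Put $c_2=\sigma\xi$, $c_3=\sigma^{3/2}\eta$ and $\rho=\delta^4/\epsilon^3$. By (16), $\eta$ is bounded and $\xi=-1/\sqrt2+O(\sqrt\sigma)$. Moreover,

$$\frac e{\delta\sigma^3}=\frac{2|\xi+1/\sqrt2|^2-1}\sigma+\frac{\sigma^{-6}w}\rho+3|\eta|^2+r(\xi)+O(\sigma),\tag{17}$$

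with $r$ smooth and bounded, and $\sigma^{-6}w=\Lambda|\eta^2+\frac{4\sqrt2}3\xi^3|^2+O(\sigma)$. By analyticity the error terms can be differentiated. We fix a small $\rho_0$, then a small $\sigma_0$, and distinguish two cases.

For $\rho\ge\rho_0$, the first term of (17) dominates the Hessian in $\xi$. It fixes a unique $\xi=-1/\sqrt2+O(\sigma)$. Up to a constant, what remains is

$$3|\eta|^2+\frac\Lambda\rho\left|\eta^2-\tfrac23\right|^2+O(\sigma).$$

Without the error term, the minimum is at $\eta=0$ for $\rho\ge12/17$, and at $\eta^2=\frac23-\frac{17}{18}\rho$ otherwise. The only degeneracy is a pitchfork at $\rho=12/17$. The error shifts it by $O(\epsilon^{1/4})$, which gives $\Omega_-$ in (6).

For $\rho\le\rho_0$, equation (16) places $\eta$ near $\pm\sqrt{2/3}$. Near either value, $\sigma^{-6}w$ is strictly convex in $\eta$. Its minimum is exactly zero for every nearby $\xi$, because of $\mathcal M$. Minimizing the terms of (17) after the first over $\eta$ therefore gives a function of $\xi$ that stays bounded, with two derivatives, as $\rho\to0$. The first term then selects one non-degenerate minimum on each side. This completes the classification.

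**Localization of the eigenstates.** Let $\mathcal N$ count the atoms outside a minimizer $\psi$. Removing the condensed atoms maps the $N$-body space unitarily onto the Fock states with $\mathcal N\le N$ [9]. The condensate operators are replaced by $\sqrt{N-\mathcal N}$, and the term of order $\sqrt N$ cancels by stationarity. Expanding the square roots gives

$$H/G=E_N+\mathbb H+N^{-1/2}\mathbb H_3+N^{-1}\mathbb H_4+O\!\left(N^{-3/2}(\mathcal N+1)^{5/2}\right),\tag{18}$$

with $E_N=N(\mathcal E+2)-2\langle\Pi\rangle$. The Bogoliubov Hamiltonian $\mathbb H$ quantizes the Hessian. The polynomials $\mathbb H_k$ quantize the next Taylor terms of $\mathcal E(\sqrt{1-\|h\|^2}\,\psi+h)$. As $\Pi$ is bounded, $\pm\mathbb H_k\le C(\mathcal N+1)^{k/2}$.

We use two published theorems.

- A quadratic boson Hamiltonian with a coercive classical form and a Hilbert–Schmidt pairing kernel is bounded below. It is diagonalized by a Bogoliubov transformation whose off-diagonal part is Hilbert–Schmidt [9,19].
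- If all $k$-body density matrices of a sequence of bosonic states converge in trace norm, their limits are $\int|f^{\otimes k}\rangle\langle f^{\otimes k}|\,dm(f)$, for one probability measure $m$ on normalized orbitals. This is the quantum de Finetti theorem [11].

An energy of order $N$ gives this convergence along subsequences. If the energy is at most $GE_N+o(N)$, Fatou's lemma places $m$ on the minimizers. Let $\mathcal N_1$ and $\mathcal N_2$ count the atoms outside $\psi$ and $P\psi$. Taking moments shows that, for each $\kappa>0$, the probabilities of $\mathcal N_1\le\kappa N/2$ and $\mathcal N_2\le\kappa N/2$ add up to at least $1-o(1)$.

For small $\kappa$, the subspaces $\mathcal N_j\le\kappa N+2$ have exponentially small overlap. Indeed, expand each projector over the sets of excited atoms. There are $e^{O(\kappa\ln\kappa^{-1})N}$ pairs of sets, and each product has norm at most $|q|^{(1-2\kappa)N-4}$, with $|q|<1$.

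Take a smooth cutoff $\chi$, equal to 1 on $[0,\frac12]$ and to 0 beyond 1, and set $\chi_j=\chi(\mathcal N_j/\kappa N)$. The terms of $H$ that change $\mathcal N_j$ do so by at most two, and have norm $O(N)$. Therefore

$$\|[H,\chi_j]\|\le C_\kappa,\qquad \|[\chi_j,[H,\chi_j]]\|\le C_\kappa/N .$$

Let $\Psi$ be one of a fixed number of lowest even eigenstates, with energy $E$. Trial states in (18) give $E\le GE_N+C$. The vector $\Psi'=(1-\chi_1-\chi_2)\Psi$ obeys $\|(H-E)\Psi'\|\le2C_\kappa$. It has exponentially small weight on $\mathcal N_j\le\kappa N/2$. If $N\|\Psi'\|$ were unbounded, normalizing $\Psi'$ would give states of energy $GE_N+o(N)$ that contradict the de Finetti argument. Hence

$$\Psi=\chi_1\Psi+\hat P\chi_1\Psi+O(1/N).\tag{19}$$

At $\Omega_\pm$ there is one minimizer, and the same proof gives $\Psi=\chi_1\Psi+O(1/N)$. For two such eigenstates, the double commutator gives

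$$\left\langle\chi_1\Psi_i,\left[H-\tfrac12(E_i+E_j)\right]\chi_1\Psi_j\right\rangle=O(1/N).\tag{20}$$

With the lower bounds derived below, the diagonal terms show that $E_j-GE_N$ is bounded. The localized vectors are orthogonal up to $O(1/N)$. So on the span of $\chi_1\Psi_0,\dots,\chi_1\Psi_k$ we have $H\le E_k+O(1/N)$. All these estimates are locally uniform between the transitions.

**Ground state between the transitions.** Here the Hessian is coercive. Let $\mathbb L$ be the second quantization of $\ell+1$ on the excited atoms. For small $c>0$, the first theorem above applies to $\mathbb H-c\mathbb L$. Thus $\mathcal N\le\mathbb L\le C(\mathbb H+C)$, and $\mathbb H$ has discrete spectrum and a unique Gaussian ground state $\Phi$.

On $\mathcal N\le\kappa N$, the terms after $\mathbb H$ in (18) are bounded by $C\sqrt\kappa(\mathcal N+1)$. By (19), (20) and the min–max principle, the lower limit of $E_k/G-E_N$ is at least the $k$th level of $\mathbb H$, minus $O(\sqrt\kappa)$.

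For the opposite bound, approximate the eigenvectors of $\mathbb H$ by vectors with finitely many excitations, and apply $(1+\hat P)/\sqrt2$. The cross terms are exponentially small. Letting $\kappa\to0$ shows that the even levels converge to those of $\mathbb H$. Since $\Phi$ is isolated, $\sqrt2\chi_1\Psi_0$ converges to $\Phi$, which proves (7). At fixed small $\kappa$ we also obtain

$$\langle\chi_1\Psi_0,\mathbb L\,\chi_1\Psi_0\rangle\le C.\tag{21}$$

**Number statistics and entanglement.** We have $\hat n_e=(N+\sum_jP_j)/2$. In the excitation picture, with $h=P\psi-q\psi$,

$$N^{-1/2}\sum_j(P_j-q)=\left[a^\dagger(h)\sqrt{1-\mathcal N/N}+\text{h.c.}\right]+O(\mathcal N/\sqrt N).$$

On vectors with finitely many excitations this converges to $a(h)+a^\dagger(h)$. These vectors form a core, so the exponentials converge strongly. Terms between the two branches of (7) vanish by near-orthogonality.

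It follows that $[\hat n_e-N(1+q)/2]/\sqrt N$ becomes a centred Gaussian, with variance $\mathcal V=\frac14\langle[a(h)+a^\dagger(h)]^2\rangle_\Phi$. By (19) and (21) its second moment is bounded, so its mean tends to zero.

The same two equations bound the mean number and angular momentum of the atoms outside the span of $\psi$ and $P\psi$. The remainder $\Psi'$ does not spoil this, since its energy expectation is $O(1/N)$. The density matrix commutes with $P$. Its leading even and odd eigenvalues are therefore $\langle\hat n_e\rangle-O(1)$ and $N-\langle\hat n_e\rangle-O(1)$.

Equation (8), derived below, holds with its first derivative, and its leading term is strictly decreasing. Near the ends of the window $|q|$ is close to 1. So $q$ has a single zero, given by (9). By continuity the populations cross, and at a crossing $q=o(N^{-1/2})$. This proves statement 1.

Put $W=1+(\hat n_e-N/2)^2/N$. Then

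$$|\langle E|\Psi_0\rangle|\le\|W^{-1/2}E\|\,\|W^{1/2}\Psi_0\|=O(N^{-1/4}).$$

Next, coherent states span Fock space. Within any fixed error, $\Psi_0$ is therefore a fixed finite combination of product states with orbitals tending to $\psi$ or $P\psi$. In each of these $\hat n_e$ is binomial, with probabilities at most $C/\sqrt N$. Hence any set of $o(\sqrt N)$ values of $\hat n_e$ has vanishing probability. This completes statement 2.

It also shows that the Shannon entropy of $\hat n_e$ is at least $[\frac12-o(1)]\ln N$. This is a lower bound on the entanglement entropy, because the reduced state of the even orbitals commutes with $\hat n_e$.

For the upper bound we use subadditivity. The occupation of the orbital $\psi+P\psi$ has mean deviation $O(\sqrt N)$ from $N/2$, so it contributes at most $\frac12\ln N+O(1)$. The other even orbitals have bounded mean number and angular momentum. Their entropy is $O(1)$ by the Gibbs variational principle, which proves statement 3.

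Finally, let $J=(\mathcal N_2-\mathcal N_1)/2$ be the generator of the relative phase. By (7), $J/N$ tends to $\pm\frac12$ with equal probabilities. Thus $4\,\mathrm{Var}J=N^2[1-o(1)]$, which is statement 4. Equation (7) also gives statement 5, with $F=|\Phi_0|^2$.

**Fluctuations at small anisotropy.** Fix $0<s<1$ and $\alpha=\sqrt{1-s}$, and undo the translation as in (12). Let $a_1$ and $a_2$ annihilate $-\sqrt s\varphi_0+\alpha\varphi_1$ and $\varphi_2$, and put $X_j=a_j+a_j^\dagger$. At $\epsilon=0$, up to a constant, $\mathbb H$ is the sum of a gapped number-conserving operator on the modes $m\ge3$ and of $\mathcal B^\dagger\mathcal B$, where

$$\mathcal B=\alpha^2a_1-s\,a_1^\dagger+\sqrt{2s}\,a_2,\qquad[\mathcal B,\mathcal B^\dagger]=1 .$$

We call these modes hard. The remaining canonical pair is soft, and describes motion along $\mathcal M$.

For $\epsilon>0$ the hard block and the mixed block of the Hessian change by $O(\epsilon)$. The soft block is the Hessian of $e_0$ plus $O(\epsilon^2)$, since its Schur complement is the Hessian of the reduced energy.

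By the Cauchy–Schwarz inequality, the mixed term is bounded by half the hard excitation energy plus $O(\epsilon^2)$ times a soft quadratic form. Comparison with product trial states then gives the low levels up to $O(\epsilon^2)$. It also shows that $\Phi$ tends to the product of the hard and soft ground states.

Canonical coordinates on $\mathcal M$ are the angular momentum $s^2$ and the angle $\arg\alpha$. The second derivatives of (4) in these variables are $\epsilon/2s^3$ and $8\epsilon s(1-s)$. The soft frequency is therefore $2\epsilon\alpha/s$, which proves (10). The zero-point variance of the linearized angular momentum is $2Ns^2\alpha$.

This linearized angular momentum equals $\sqrt N\alpha sX_S$, where

$$X_S=2\sqrt s\,X_1-\sqrt2\,X_2,\qquad X_B=\mathcal B+\mathcal B^\dagger=(1-2s)X_1+\sqrt{2s}\,X_2 .$$

The limiting wavefunction is real, by complex-conjugation symmetry. It is thus proportional to $\exp(-X_B^2/4-\alpha X_S^2/8)$, with the modes $m\ge3$ in their vacuum. Inverting,

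$$X_1=X_B+\sqrt s\,X_S,\qquad X_2=\sqrt{2s}\,X_B+(2s-1)X_S/\sqrt2 .$$

Put $\gamma=1-2s+4s^2$. The covariance matrix $\Sigma$ of $(X_1,X_2)$ has determinant $1/\alpha$ and trace $1+2s+\gamma/\alpha$. Hence

$$F\to\frac{4\sqrt{\det\Sigma}}{\det(1+\Sigma)}=\frac{2\sqrt\alpha}{(1+s)\alpha+1-s+2s^2}.$$

In the same frame, the mirror image of the condensate is

$$D(2\alpha\sqrt s)Pu=e^{-2s\alpha^2}e^{2\alpha\sqrt s z}\,[\alpha(1+2s)-\sqrt s\,z].$$

Its component along $u$ gives (8), whose derivative is $-4s^2\gamma e^{-2s\alpha^2}<0$. Its components along modes 1 and 2 give the field

$$2\alpha s^2e^{-2s\alpha^2}\left[-2\sqrt sX_1+\sqrt2(1-2s)X_2\right]=-2\alpha s^2e^{-2s\alpha^2}\left(4s^{3/2}X_B+\gamma X_S\right).$$

The rest of its weight lies in modes that are in their vacuum. At $q=0$ this yields

$$4\mathcal V\to1+4\alpha^2s^4e^{-4s\alpha^2}\left[16s^3+\frac{2\gamma^2}\alpha-4s-2(1-2s)^2\right].$$

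Inserting $s=s_c$ gives $F\simeq0.50$ and $\mathcal V\simeq2.09$.

**The gap at $\Omega_\pm$.** Let $h_0$ be the null vector of the quadratic part $Q$ of $\mathcal E$. Minimize $Q(h)$ subject to $2\,\mathrm{Im}\langle h_0,h\rangle=1$. Call the minimum $\mu>0$, and choose a minimizer $h_1$ with the same parity as $h_0$. The symplectic complement of $h_0$ and $h_1$ is $Q$-orthogonal to both, and $Q$ is coercive on it. Therefore

$$\mathbb H=\text{const}+\mu\hat p^2+\sum_i\omega_i\beta_i^\dagger\beta_i,\qquad\inf_i\omega_i>0,$$

where $\hat x$ and $\hat p$ are the canonical amplitudes of $h_0$ and $h_1$. Both are odd under parity.

Write $\mathbb H_3$ and $\mathbb H_4$ in these variables, in normal order. Parity forbids the terms $\hat x$, $\hat x^3$ and $\hat x^2\hat p$. We retain

$$\mathbb M=\mu\hat p^2+\sum_i\omega_i\beta_i^\dagger\beta_i+\frac{\hat x^2}{\sqrt N}\sum_i(\bar v_i\beta_i+v_i\beta_i^\dagger)+\nu_4\frac{\hat x^4}N .$$

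The number $\nu=\nu_4-\sum|v_i|^2/\omega_i$ is the quartic coefficient of the pitchfork, and so is positive.

To bound the omitted terms, set $K=\hat p^2+\sum\beta_i^\dagger\beta_i$ and $K'=K+\hat x^4/N$. Take a normalized vector $\Theta$ with $\mathcal N\le\kappa N$. Each linear factor changes $\mathcal N$ by at most one and costs at most $C\sqrt{\kappa N}$. This includes the sums over modes, because $\Pi$ is bounded and the Bogoliubov transformation has a Hilbert–Schmidt off-diagonal part. Commuting annihilators to the right, each quadratic factor $O_2$ that occurs satisfies

$$\|O_2\Theta\|^2/N\le C\langle K'\rangle+C_\kappa/N .$$

If $O_2$ has no $\hat x^2$ term, $C$ can be replaced by $C\kappa$.

Every omitted cubic or quartic monomial has a factor that acts on the bra or the ket as $\hat p$ or $\beta_i$. This factor gives $\langle K\rangle^{1/2}$. What is left is an $O_2$ without $\hat x^2$ in the cubic case, and a linear factor times an $O_2$ in the quartic case.

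Terms produced by reordering are bounded by multiples of $\langle K/N\rangle^{1/2}$ and $\langle\hat x^2+K+1\rangle/N$. The remainder in (18) is at most $C\sqrt\kappa\,\|(\mathcal N+1)\Theta\|^2/N$. Altogether, on $\mathcal N\le\kappa N$,

$$\pm(H/G-\text{const}-\mathbb M)\le C\sqrt\kappa\,K'+C_\kappa/N.\tag{22}$$

Completing the square in the $\beta_i$, while keeping a small fraction of their energy, gives

$$\mathbb M-C\sqrt\kappa K'\ge(1-C'\sqrt\kappa)\left(\mu\hat p^2+\frac{\nu\hat x^4}N\right)+\sqrt\kappa\sum_i\beta_i^\dagger\beta_i .$$

For large $N$, the lowest levels on the right are $(1-C'\sqrt\kappa)(\mu^2\nu/N)^{1/3}\lambda_k$. Those with even $k$ lie in the even sector. By (20) and the min–max principle, they bound the levels of $H/G-\text{const}$ from below, up to $O(1/N)$.

For the upper bound, let $\phi_k$ be the eigenfunctions of $\mu\hat p^2+\nu\hat x^4/N$, which have width $N^{1/6}$. Use the trial states

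$$\Big(1-\frac{\hat x^2}{\sqrt N}\sum_i\frac{v_i}{\omega_i}\beta_i^\dagger\Big)\phi_k\otimes|0\rangle .$$

They are orthonormal up to $O(N^{-1/3})$, and have $\langle K'\rangle=O(N^{-1/3})$. The matrix of $\mathbb M$ is diagonal with entries $(\mu^2\nu/N)^{1/3}\lambda_k$, up to $O(N^{-2/3})$. Since $\langle\mathcal N^j\rangle=O(N^{j/3})$ for every $j$, cutting them off at $\kappa N$ costs less than any power of $1/N$. Applying (22) and letting $\kappa\to0$ gives

$$C_\pm=G\,(\mu^2\nu)^{1/3}(\lambda_2-\lambda_0).$$

It remains to evaluate this at $\Omega_+$. There $\psi_\alpha=\varphi_1+2\alpha\varphi_0-\sqrt2\,\bar\alpha\varphi_2+O(|\alpha|^2)$, so the canonical variables are $\hat x=2\sqrt N\alpha_1$ and $\hat p=2\sqrt N\alpha_2$. Equation (13) and the block structure of the Hessian found above give $\mu=\epsilon$ and $\nu=\epsilon/16$, with relative errors $O(\epsilon)$. This proves (11).

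## References

1. Bertsch, G. F. & Papenbrock, T. Yrast line for weakly interacting trapped bosons. *Phys. Rev. Lett.* **83**, 5412 (1999).
2. Smith, R. A. & Wilkin, N. K. Exact eigenstates for repulsive bosons in two dimensions. *Phys. Rev. A* **62**, 061602 (2000).
3. Dagnino, D., Barberán, N., Lewenstein, M. & Dalibard, J. Vortex nucleation as a case study of symmetry breaking in quantum systems. *Nature Phys.* **5**, 431 (2009).
4. Nunnenkamp, A., Rey, A. M. & Burnett, K. Strong correlations in quantum vortex nucleation of ultracold atomic gases. arXiv:0911.4487 (2009).
5. Parke, M. I., Wilkin, N. K., Gunn, J. M. F. & Bourne, A. Exact vortex nucleation and cooperative vortex tunneling in dilute BECs. *Phys. Rev. Lett.* **101**, 110401 (2008).
6. Eriksson, G., Bengtsson, J., Kavoulakis, G. M. & Reimann, S. M. A two-state model for vortex nucleation in a rotating Bose-Einstein condensate. arXiv:1910.11461 (2019).
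7. Linn, M., Niemeyer, M. & Fetter, A. L. Vortex stabilization in a small rotating asymmetric Bose-Einstein condensate. *Phys. Rev. A* **64**, 023602 (2001).
8. Rico-Gutierrez, L. M., Spiller, T. P. & Dunningham, J. A. Engineering entanglement for metrology with rotating matter waves. arXiv:1304.7348 (2013).
9. Lewin, M., Nam, P. T., Serfaty, S. & Solovej, J. P. Bogoliubov spectrum of interacting Bose gases. *Commun. Pure Appl. Math.* **68**, 413 (2015).
10. Nam, P. T. & Seiringer, R. Collective excitations of Bose gases in the mean-field regime. *Arch. Ration. Mech. Anal.* **215**, 381 (2015).
11. Lewin, M., Nam, P. T. & Rougerie, N. Derivation of Hartree's theory for generic mean-field Bose systems. *Adv. Math.* **254**, 570 (2014).
12. Hussein, M. S. & Vorov, O. K. Generalized yrast states of a Bose-Einstein condensate in a harmonic trap for a universality class of interactions. *Phys. Rev. A* **65**, 035603 (2002).
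13. Gérard, P., Germain, P. & Thomann, L. On the cubic lowest Landau level equation. *Arch. Ration. Mech. Anal.* **231**, 1073 (2019).
14. Hioe, F. T. & Montroll, E. W. Quantum theory of anharmonic oscillators. I. *J. Math. Phys.* **16**, 1945 (1975).
15. Botet, R., Jullien, R. & Pfeuty, P. Size scaling for infinitely coordinated systems. *Phys. Rev. Lett.* **49**, 478 (1982).
16. Liberti, G., Piperno, F. & Plastina, F. Finite-size behavior of quantum collective spin systems. *Phys. Rev. A* **81**, 013818 (2010).
17. Ueda, M. & Nakajima, T. Operator-algebraic approach to the yrast spectrum of weakly interacting trapped bosons. arXiv:cond-mat/0012458.
18. Kavoulakis, G. M., Mottelson, B. & Pethick, C. J. Weakly interacting Bose-Einstein condensates under rotation. *Phys. Rev. A* **62**, 063605 (2000).
19. Nam, P. T., Napiórkowski, M. & Solovej, J. P. Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations. *J. Funct. Anal.* **270**, 4340 (2016).
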